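\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bS}{\mathbb S}
\newcommand{\lk}{\ell k}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Slice-torus invariants and linking numbers]{Slice-torus link invariants, linking numbers, and quasi-positivity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Collari showed that, for a link concordant to a quasi-positive link, linking numbers bound from above the failure of a slice-torus link invariant to be additive over sub-links. We give a short proof from the axioms, based on one monotone function on the braid group. We also show that the torus knot axiom used in the proof is necessary for the inequality.
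\end{abstract}

\section{Introduction}

This note concerns an inequality of Collari \cite{Collari} between the slice-torus invariants of a link, those of its sub-links, and their linking numbers. Our main aim is to derive it in half a page from the definition of these invariants, with no prior result about them. Our second aim is to show that the assumption made on torus knots cannot be weakened.

Throughout, links are smooth, oriented, and contained in $\bS^3$.

\subsection{Concordance to quasi-positive links}

A link is \emph{quasi-positive} if it is the closure of a product of conjugates of Artin generators. Two links are \emph{concordant} if they cobound disjoint smooth annuli in $\bS^3\times[0,1]$, each joining a component of the first link to a component of the second. \emph{Slice-torus link invariants} are real-valued concordance invariants, introduced by Cavallo and Collari \cite{CC}, which include $\tau$ and a normalisation of Rasmussen's $s$. Their axioms (A)--(D) are listed in Definition~\ref{def:st}. Here is the result that we re-prove.

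\begin{thm}[{\cite[Theorem 1.3]{Collari}}]\label{thm:main}
Suppose that the link $L$ is concordant to a quasi-positive link. Then every slice-torus link invariant $\nu$ and every partition $L=L_1\cup\dots\cup L_k$ into sub-links satisfy
\begin{equation}\label{eq:main}
\nu(L)-\sum_{i=1}^k\nu(L_i)\leq\sum_{i<j}\lk(L_i,L_j).
\end{equation}
\end{thm}

The only earlier proof known to us is the one in \cite{Collari}. It is brief, but it rests on two theorems of \cite{CC}: a lower bound for $\nu$ in terms of the Seifert circles of an arbitrary diagram, which is applied to the sub-braid of each $L_i$, and the value of $\nu$ on quasi-positive links. In \cite{CC} the second theorem is deduced from the first, and the first from a computation of $\nu$ on all positive links. For knots there are quicker routes to the corresponding facts about braids \cite{Livingston,Shumakovitch,Lewark}. These still go in stages: positive braids or diagrams are treated first, a crossing change inequality then handles negative crossings, and a slice genus bound gives sharpness in the quasi-positive case.

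We replace all of these stages by one observation. On the braid group $B_n$, the function
\[
2\nu-(\text{number of components})-(\text{self-linking number})
\]
cannot increase when a generator is inserted, and it vanishes on the identity and on torus knot braids. It follows at once that quasi-positive braids minimise it (Lemma~\ref{lem:min}). Inequality \eqref{eq:main} is the comparison of a quasi-positive braid with a single competitor, obtained by stacking the sub-links on top of one another. The proof needs no diagrammatic bound, no computation for positive links, no crossing change inequality, no slice genus, and no sub-braids. It does not use the mirror axiom (C).

The individual moves are not new. Trading letters of a braid for bands is Rudolph's method for the slice-Bennequin inequality \cite[Lemma 4]{RudolphSlice}. Completing a positive braid to a torus knot appears in Livingston's work \cite[Corollary 7]{Livingston}. Deleting the central letters of a quasi-positive word underlies Rudolph's braided surfaces, and is used much as it is here by Sano \cite[Lemma 4.5]{Sano}. Trapping an invariant between two known values is the theme of \cite{FLL}, and reading the linking numbers as a difference of writhes is taken from \cite{Collari}. The statement of Lemma~\ref{lem:min} also follows from \cite{CC}. What we offer is the direct derivation.

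\subsection{The role of torus knots}

Besides the band axiom (A) and the split union axiom (B), our proof uses the torus knot axiom (D). The following converse, which we have not seen elsewhere, shows that all of (D) is needed. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:converse}
Let $\nu$ be a real-valued link invariant which satisfies \textup{(A)} and \textup{(B)} and vanishes on the unknot. Then $\nu$ satisfies \textup{(D)} if, and only if, \eqref{eq:main} holds for every two-component quasi-positive link, partitioned into its components.
\end{prop}

\subsection{Outline of the paper}

Section~\ref{sec:background} contains only definitions and standard facts. The whole proof of Theorem~\ref{thm:main} is in Subsection~\ref{sub:proof}. Proposition~\ref{prop:converse} is proved in Subsection~\ref{sub:converse}.

\section{Background material and notation}\label{sec:background}

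We fix notation for braids and links, and then list the axioms.

\subsection{Braids}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $B_n$, drawn as positive crossings, and put $\delta=\sigma_1\cdots\sigma_{n-1}$. We write $\widehat\alpha$ for the closure of $\alpha\in B_n$. The closure of the identity is the $n$-component unlink. If $q\geq1$ is coprime to $n$, the closure of $\delta^q$ is the positive torus knot $T(n,q)$. A braid is \emph{quasi-positive} if it is a product, possibly empty, of braids $x\sigma_ix^{-1}$ with $x\in B_n$.

\subsection{Linking and self-linking numbers}

The \emph{writhe} $w(\alpha)$ of $\alpha\in B_n$ is its exponent sum, and its \emph{self-linking number} is $sl(\alpha)=w(\alpha)-n$. The number of components of a link $L$ is denoted by $\ell(L)$. For disjoint links $L'$ and $L''$, the \emph{linking number} $\lk(L',L'')$ is the signed count, in any diagram, of the crossings at which $L'$ passes under $L''$. It is preserved by concordance.

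\subsection{Slice-torus link invariants}

We write $\sqcup$ for the split union, and $rL^*$ for the mirror image of $L$ with reversed orientation.

\begin{defn}[{\cite[Section 2.1]{CC}}]\label{def:st}
A real-valued concordance invariant $\nu$ of links is a \emph{slice-torus link invariant} when the following hold.
\begin{itemize}
\item[(A)] If an oriented band move relates $L$ and $L'$, and $\ell(L')=\ell(L)+1$, then $\nu(L)\leq\nu(L')\leq\nu(L)+1$.
\item[(B)] $\nu(L\sqcup L')=\nu(L)+\nu(L')$.
\item[(C)] $0\leq\nu(L)+\nu(rL^*)\leq\ell(L)-1$.
\item[(D)] $2\nu(T(n,q))=(n-1)(q-1)$ for coprime $n,q\geq1$.
\end{itemize}
\end{defn}

By (D) with $n=1$, and by (B), such an invariant vanishes on unlinks.

\section{Concordance to quasi-positive links}\label{sec:qp}

In this section we prove the two results stated in the introduction. Both proofs use the function
\[
d(\alpha)=2\nu(\widehat\alpha)-\ell(\widehat\alpha)-sl(\alpha),\qquad\alpha\in B_n.
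\]

\subsection{The obstruction}\label{sub:proof}

Fix a slice-torus link invariant $\nu$.

\begin{lemma}\label{lem:min}
If $\beta\in B_n$ is quasi-positive, then $d(\beta)\leq0\leq d(\gamma)$ for every $\gamma\in B_n$.
\end{lemma}

\begin{proof}
Write $\alpha\preceq\alpha'$ if $\alpha'$ is reached from $\alpha$ by zero or more insertions $xy\mapsto x\sigma_iy$, where $x,y\in B_n$. On the closure, an insertion is an oriented band move along a half-twisted band. By (A), either $\ell$ rises by one and $\nu$ rises by at most one, or $\ell$ drops by one and $\nu$ does not rise. So $2\nu-\ell$ rises by at most one, while $sl$ rises by exactly one. Hence
\begin{equation}\label{eq:monotone}
\alpha\preceq\alpha'\quad\Longrightarrow\quad d(\alpha')\leq d(\alpha).
\end{equation}
The relation $\preceq$ is transitive and is preserved by left and right multiplication. Multiplying together relations of the form $1=xx^{-1}\preceq x\sigma_ix^{-1}$, respectively $\sigma_i^{-1}\preceq1\preceq\sigma_i\preceq\delta$, we get
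\begin{equation}\label{eq:order}
1\preceq\beta\qquad\text{and}\qquad\gamma\preceq\delta^q
\end{equation}
whenever $q$ is at least the length of a word representing $\gamma$. Choose such a $q\geq1$ coprime to $n$. Then $d(1)=0-n+n=0$, and (D) gives
\[
d(\delta^q)=(n-1)(q-1)-1-\big((n-1)q-n\big)=0.
\]
Therefore $d(\beta)\leq d(1)=0=d(\delta^q)\leq d(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A concordance restricts to a concordance of each sub-link, so it preserves every term of \eqref{eq:main}. We may thus assume that $L=\widehat\beta$ with $\beta\in B_n$ quasi-positive.

In a diagram of $\beta$, switch each crossing at which some $L_i$ passes under some $L_j$ with $i<j$. Call the resulting braid $\gamma\in B_n$. The diagram of each $L_i$ is unchanged, and $L_i$ now lies above $L_j$ whenever $i<j$, so $\widehat\gamma=L_1\sqcup\dots\sqcup L_k$. The signs of the switched crossings add up to $\lambda=\sum_{i<j}\lk(L_i,L_j)$, so $sl(\beta)-sl(\gamma)=2\lambda$. Since $\ell(\widehat\gamma)=\ell(\widehat\beta)$, Lemma~\ref{lem:min} and (B) give
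\begin{equation}\label{eq:slack}
0\leq d(\gamma)-d(\beta)=2\Big(\sum_{i=1}^k\nu(L_i)-\nu(L)+\lambda\Big),
\end{equation}
which is \eqref{eq:main}.
\end{proof}

The two refinements of the theorem given in \cite{Collari} can be read off from this proof.

\begin{rem}
The only property of $\beta$ used in \eqref{eq:slack} is $d(\beta)\leq0$. Hence \eqref{eq:main} holds whenever $L$ is concordant to the closure of a braid $\beta$ with $sl(\beta)=2\nu(L)-\ell(L)$. This is \cite[Remark 1.7]{Collari}.
\end{rem}

\begin{rem}
Suppose that $L$ is quasi-positive and that \eqref{eq:main} is an equality. Then $d(\gamma)=d(\beta)=0$. Let $\gamma_i$ be the braid formed by the strands of $\gamma$ that belong to $L_i$. The signs of the crossings between different sub-links of the split link $\widehat\gamma$ add up to zero, so $d(\gamma)=\sum_id(\gamma_i)$. As $d\geq0$ on all braids, each $d(\gamma_i)$ vanishes, and $2\nu(L_i)-\ell(L_i)$ is the largest self-linking number of a braid with closure $L_i$. This is \cite[Theorem 1.8]{Collari}.
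\end{rem}

\subsection{Necessity of the torus knot axiom}\label{sub:converse}

Here we use one result of Rudolph \cite[Proposition 1 and Corollary 6]{RudolphAnnuli}: if a knot $K$ is the closure of a product $\alpha$ of Artin generators, then $K$ is the core of an annulus in $\bS^3$ whose oriented boundary is a quasi-positive link with linking number $-sl(\alpha)$.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
If (D) holds, the proof in Subsection~\ref{sub:proof} applies, because it uses neither (C) nor, when $L$ is itself quasi-positive, concordance invariance.

For the converse, note that \eqref{eq:monotone}, \eqref{eq:order}, and $d(1)=0$ remain valid under the hypotheses of the proposition. Let $n,q\geq1$ be coprime, and let $L$ be the boundary of Rudolph's annulus for $\delta^q\in B_n$. Torus knots are invertible, so both components of $L$ are copies of $T=T(n,q)$. Cutting the annulus into a disc is a band move from $L$ to the unknot, so $\nu(L)\geq0$ by (A). Now \eqref{eq:main} gives
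\[
-2\nu(T)\leq\nu(L)-2\nu(T)\leq-sl(\delta^q),
\]
and so $d(\delta^q)\geq-1$. By \eqref{eq:monotone} and \eqref{eq:order}, it follows that $d(\gamma)\geq-1$ for every braid $\gamma$, on any number of strands. Placing $N$ copies of $\gamma$ side by side multiplies $d$ by $N$, by (B). Thus $d(\gamma)\geq-1/N$ for all $N\geq1$, that is, $d(\gamma)\geq0$. Finally, $1\preceq\delta^q$ gives $d(\delta^q)\leq0$. Hence $d(\delta^q)=0$, which is (D).
\end{proof}

\end{document}
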